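\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb,hyperref}

\title{An Eliahou-Kervaire Resolution for Every Poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Q}{Q}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\gin}{gin}
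\DeclareMathOperator{\Beg}{beg}
\DeclareMathOperator{\END}{end}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\begin{abstract}
We construct the minimal free resolution of every $Q$-Borel ideal, for every poset $Q$ and over every field. It is built from Koszul complexes and from simplicial complexes on the antichains of $Q$, and it is the Eliahou-Kervaire resolution when $Q$ is a chain. It follows that the width of $Q$ controls regularity, linearity defect, products of Koszul homology classes, and dependence on the characteristic, each in a sharp way. In characteristic zero, the construction resolves all multigraded generic initial ideals.
\end{abstract}

\maketitle

\section{Introduction} \label{s.introduction}

Much of the usefulness of Borel ideals comes from the theorem of Eliahou and Kervaire \cite{EK}, which assembles their minimal free resolutions from one Koszul complex for each generator. For an arbitrary monomial ideal of $S=k[x_1,\dots,x_n]$, one has instead Hochster's formula, which involves the homology of arbitrary simplicial complexes on $n$ vertices.

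Francisco, Mermin, and Schweig \cite{FMS} proposed a way to move between these situations. Given a poset $Q$ on the variables, they call a monomial ideal $I$ \emph{$Q$-Borel} if $ux/y\in I$ whenever $u\in I$ is a monomial divisible by $y$ and $x<_Q y$. A chain gives the Borel ideals, and an antichain gives all monomial ideals. Their guiding expectation was that the resolution of a $Q$-Borel ideal should look like the Eliahou-Kervaire resolution to the extent that $Q$ looks like a chain. They treated principal $Q$-Borel ideals, and they resolved all $Q$-Borel ideals when $Q$ is a chain with two incomparable elements placed on top. For general $Q$, they gave an algorithm whose output is truncated and need not be minimal.

In this paper, we solve the problem for all posets. For a monomial $m$, let $\Top(m)$ be the set of $Q$-maximal elements of its support, and let $L(m)$ be the set of variables lying strictly below some variable of $m$. Put
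\[
\Delta_m=\Big\{\sigma\subseteq\Top(m) : m\Big/\prod_{y\in\sigma}y\in I\Big\}.
\]
This is a simplicial complex on an antichain of $Q$.

\begin{theorem}\label{main}
Let $I$ be a $Q$-Borel ideal. The minimal free resolution of $I$ has a basis of symbols $[m,\alpha,c]$, where $m$ is a monomial, $\alpha\subseteq L(m)$, and $c$ runs through a basis of $\widetilde H_{j-1}(\Delta_m;k)$ for each $j\geq0$. The symbol has homological degree $j+|\alpha|$ and multidegree $m\prod_{x\in\alpha}x$. The differential is given by formula \eqref{e.differential}, and the resolution is filtered by shifted Koszul complexes on the sets $L(m)$.
\end{theorem}

Thus the right measure of the distance from $Q$ to a chain is its \emph{width} $w$, the largest size of an antichain. However many variables there are, only simplicial complexes with at most $w$ vertices enter. We deduce the following for every $Q$-Borel ideal $I$.
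\begin{enumerate}
\item[(1):] If $I$ is generated in degrees at most $d$, then $\reg I\leq w(d-1)+1$.
\item[(2):] The linearity defect of $I$ is at most $w-1$.
\item[(3):] If $I$ contains no variable, then any product of $w+1$ elements of $\Tor^S_{>0}(S/I,k)$ is zero.
\item[(4):] If $S/I$ satisfies Serre's condition $(S_w)$, then it is Cohen-Macaulay.
\item[(5):] If $w\leq5$, then one CW complex supports the minimal free resolution of $I$ over every field.
\end{enumerate}
The first three bounds are attained for every poset, and the conclusion of (5) fails for every poset of width at least six.

An important case is that of a disjoint union of $r$ chains. In characteristic zero, the $Q$-Borel ideals are then the Borel-fixed ideals in the coordinate ring of a product of $r$ projective spaces. So Theorem \ref{main} provides an Eliahou-Kervaire resolution for multigraded generic initial ideals.

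We mention the closest earlier work. Powers of principal $Q$-Borel ideals are studied in \cite{CKSV}. In the multigraded case, there are bounds on the shifts for two chains \cite{ACD}, a formula for the homology of pure balanced color-shifted complexes \cite{BN}, a comparison with squarefree ideals \cite{Mu}, and Betti numbers under a stronger exchange condition that forces linear quotients \cite{JN}. We know of no earlier general formula, even for two chains. Minimal resolutions of arbitrary monomial ideals are constructed in \cite{Ea,EMO,T}, at the cost of splitting a chain complex whose size grows with the ideal in each multidegree. Murai and Raicu \cite{MR} found a reduction of Hochster's formula for symmetric ideals that is similar in spirit to ours.

Two of our tools are borrowed. The change of basis in Lemma \ref{basis} is a version with several apexes of the Sarkaria map for near-cones (see \cite[\S2.2]{N}). It is related to the wedge decompositions of \cite{BK,MT} and to the Koszul cycles of \cite{AH}. The passage from a splitting of the Koszul complex to a resolution in Lemma \ref{transfer} is Eagon's Wall complex construction \cite{Ea,EMO}. What is new is a splitting adapted to $Q$, which reduces every multidegree to an antichain and makes the differential triangular.

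Section \ref{s.preliminaries} fixes notation. We compute the Betti numbers in Section \ref{s.betti} and the differential in Section \ref{s.resolution}; Theorems \ref{betti} and \ref{resolution} together give Theorem \ref{main}. Statements (1)--(4) are proved in Section \ref{s.regularity}, and (5) in Section \ref{s.five}. In Section \ref{s.gin}, we turn to ideals that need not be monomial, and extend the rigidity theorem of Conca, Herzog, and Hibi \cite{CHH} to the multigraded setting.

\section{Preliminary results}\label{s.preliminaries}

We work in $S=k[x_1,\dots,x_n]$, over any field $k$, and write $\m=(x_1,\dots,x_n)$. Ideals are nonzero and proper. We fix a poset $Q$ of width $w$ on the variables, labeled so that $x_i<_Qx_j$ implies $i<j$. Multidegrees are written as monomials, and a set of variables is identified with its product.

The sets $\Top(m)$ and $L(m)$ are disjoint, and their union contains $\supp(m)$. Multiplying $m$ by variables of $L(m)$ changes neither set. Hence the factorizations $b=m\alpha$ of a monomial $b$ with $\alpha\subseteq L(m)$ are exactly those with $\alpha\subseteq\supp(b)\sm\Top(b)$.

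Like the Eliahou-Kervaire resolution, our construction uses only some of the Borel moves.

\begin{definition}
A monomial ideal $I$ is \emph{$Q$-stable} if $ux/y\in I$ whenever $u\in I$ is a monomial, $y\in\Top(u)$, and $x<_Qy$.
\end{definition}

Every $Q$-Borel ideal is $Q$-stable. For a chain, the $Q$-stable ideals are the usual stable ideals.

\begin{definition}
For a $Q$-stable ideal $I$, put $H_j(m)=\widetilde H_{j-1}(\Delta_m;k)$. We call $m$ \emph{critical} if $H_j(m)\neq0$ for some $j$.
\end{definition}

If $m\notin I$, then $\Delta_m$ is the void complex, which has no homology. The complex $\{\emptyset\}$ has $\widetilde H_{-1}=k$.

\begin{lemma}\label{small}
Let $I$ be $Q$-stable. Then $H_j(m)=0$ for $j\geq w$. Moreover, $\Delta_m=\{\emptyset\}$ if and only if $m$ is a minimal generator of $I$.
\end{lemma}

\begin{proof}
A complex on at most $w$ vertices has dimension less than $w-1$ unless it is a simplex. This gives the first claim. For the second, suppose that $m/x\in I$ with $x\notin\Top(m)$. Then $x<_Qy$ for some $y\in\Top(m)=\Top(m/x)$, so $m/y\in I$. Thus minimality can be tested on the variables of $\Top(m)$.
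\end{proof}

We write $\Q(J)$ for the smallest $Q$-Borel ideal containing $J$. The next lemma will supply our extremal examples.

\begin{lemma}\label{embed}
Let $W$ be an antichain of $Q$, and let $J\subseteq k[W]$ be a monomial ideal. Then $\Q(J)\cap k[W]=J$. Hence the Koszul homology algebras of $S/\Q(J)$ and $k[W]/J$ agree in all multidegrees supported in $W$.
\end{lemma}

\begin{proof}
The ideal $\Q(J)$ is generated by the results of applying sequences of moves to monomials of $J$. After a nonempty sequence, the monomial involves a variable strictly below an element of $W$. Such a variable is not in $W$.
\end{proof}

\begin{notation}
Let $\Lambda$ be the exterior algebra over $k$ on symbols $e_x$, for $x\in Q$. For $F\subseteq Q$, let $e_F$ be the product of the $e_x$ with $x\in F$, in order of increasing index. Let $\iota_x$ be the odd derivation of $\Lambda$ sending $e_x$ to $1$ and the other generators to $0$. Put $\kappa=\sum_x\iota_x$.

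The Koszul complex $K=I\otimes_k\Lambda$ has differential $\sum_x x\otimes\iota_x$ and homology $\Tor^S(I,k)$. By sending $(b/F)\otimes e_F$ to $e_F$, we identify its part of multidegree $b$ with
\[
K_b=\operatorname{span}\{e_F : F\subseteq\supp(b),\ b/F\in I\}\subseteq\Lambda.
\]
The differential then becomes $\kappa\colon K_b\to K_b$. The operator $\lambda_x=1\otimes\iota_x$ becomes $\iota_x\colon K_b\to K_{b/x}$, and it is zero on $K_b$ if $x$ does not divide $b$.
\end{notation}

\section{Betti numbers of $Q$-Borel ideals}\label{s.betti}

Our first theorem contains both the Eliahou-Kervaire formula and Hochster's formula.

\begin{theorem}\label{betti}
If $I$ is $Q$-stable, then
\[
\sum_{i,b}\beta_{i,b}(I)\,t^i\,b=\sum_{m,j}\dim_kH_j(m)\;t^j\,m\prod_{x\in L(m)}(1+tx).
\]
\end{theorem}

The proof rests on a new basis of $K$, which we now describe.

\begin{notation}
Let $m$ be a monomial. For $x\in L(m)$, the \emph{parent} $p(x)$ is the variable of largest index among the elements of $\Top(m)$ above $x$. Put
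\[
f_x=e_x-e_{p(x)}.
\]
These elements depend on $m$ only through $\Top(m)$. For $\alpha\subseteq L(m)$, with elements $\alpha_1,\alpha_2,\dots$ in order of increasing index, put $f_\alpha=f_{\alpha_1}\wedge f_{\alpha_2}\wedge\cdots$.

Let $C_m$ be the span of the $e_\sigma$ with $\sigma\in\Delta_m$. The homology of $(C_m,\kappa)$ in degree $j$ is $H_j(m)$. For $c\in C_m$, we write
\[
[m,\alpha,c]=f_\alpha\wedge c,
\]
placed in multidegree $m\alpha$.
\end{notation}

\begin{lemma}\label{basis}
Let $I$ be $Q$-stable. The elements $[m,\alpha,e_\sigma]$, where $m\alpha=b$, $\alpha\subseteq L(m)$, and $\sigma\in\Delta_m$, form a basis of $K_b$. Furthermore,
\[
\kappa[m,\alpha,c]=(-1)^{|\alpha|}[m,\alpha,\kappa c].
\]
\end{lemma}

\begin{proof}
Expand $f_\alpha\wedge e_\sigma$. Each nonzero term is $\pm e_F$ with $F=(\alpha\sm\gamma)\cup p(\gamma)\cup\sigma$, where $\gamma\subseteq\alpha$, the map $p$ is injective on $\gamma$, and $p(\gamma)$ is disjoint from $\sigma$. We have
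\[
\frac bF=\frac m\sigma\prod_{x\in\gamma}\frac{x}{p(x)}.
\]
Start from $m/\sigma\in I$, and multiply by the factors $x/p(x)$ one at a time. At each step, the current monomial divides $b$ and is divisible by $p(x)$. Since $p(x)\in\Top(b)$, it is also a top variable of the current monomial. So every step stays in $I$, and $e_F\in K_b$.

The sets $F\subseteq\supp(b)$ with $b/F\in I$ are exactly the unions $\alpha\cup\sigma$ of the pairs in the statement, with $\sigma=F\cap\Top(b)$. The term of $f_\alpha\wedge e_\sigma$ with $\gamma=\emptyset$ is $\pm e_{\alpha\cup\sigma}$, and the other terms involve fewer variables outside $\Top(b)$. Our elements therefore differ from the standard basis by an invertible triangular matrix. The last formula holds because $\kappa$ is an odd derivation and $\kappa f_x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{betti}]
By Lemma \ref{basis}, the complex $K$ is the direct sum, over all $m$ and all $\alpha\subseteq L(m)$, of copies of $C_m$. The copy indexed by $(m,\alpha)$ lies in multidegree $m\alpha$, and its homological degree is raised by $|\alpha|$. Take homology.
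\end{proof}

\begin{corollary}\label{regpd}
If $I$ is $Q$-stable, then
\begin{align*}
\reg I&=\max\{\deg m-j: H_j(m)\neq0\},\\
\pd I&=\max\{|L(m)|+j : H_j(m)\neq0\}.
\end{align*}
If $H_j(m)\neq0$, then $\beta_{j,m}(I)\neq0$, and $m$ is the least common multiple of $j+1\leq w$ minimal generators of $I$.
\end{corollary}

\begin{proof}
The last assertion follows from $\beta_{j,m}(I)\neq0$ by the Taylor resolution. The others are read from Theorem \ref{betti}.
\end{proof}

In particular, if $I$ has $\mu$ minimal generators, its whole Betti table is found from at most $\mu^w$ complexes, each with at most $w$ vertices.

\begin{remark}
For a chain, Lemma \ref{small} says that the critical monomials are the minimal generators, and Theorem \ref{betti} is the formula of \cite{EK}. For an antichain, $L(m)$ is empty and $\Delta_m$ is the upper Koszul simplicial complex. The theorem is then Hochster's formula, in the form \cite[Theorem 1.34]{MS}.
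\end{remark}

In width two, no homology needs to be computed. Call $m$ a \emph{corner} of $I$ if $\Top(m)$ consists of two variables $y,z$, with $m/y\in I$, $m/z\in I$, and $m/(yz)\notin I$.

\begin{corollary}\label{widthtwo}
If $Q$ has width two and $I$ is $Q$-stable, then
\[
\beta_{i,i+q}(I)=\sum_{\substack{m\text{ a minimal generator}\\ \deg m=q}}\binom{|L(m)|}{i}+\sum_{\substack{m\text{ a corner}\\ \deg m=q+1}}\binom{|L(m)|}{i-1}.
\]
\end{corollary}

\begin{proof}
A complex on at most two vertices has homology only if it is $\{\emptyset\}$ or a pair of isolated points.
\end{proof}

\begin{example}
Let $Y$ be a chain with incomparable elements $y$ and $z$ placed on top. Dividing a corner by as high a power of $y$ as possible, while staying in $I$, leaves a minimal generator divisible by $z$. So the corners are the monomials $gy^a$, where $g$ is such a generator and $a$ is the least integer, if there is one, with $gy^a/z\in I$. This accounts for the two kinds of symbols in \cite[Theorem 7.3]{FMS}.
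\end{example}

\begin{example}
Let $Q$ have relations $x_1<x_3$, $x_2<x_3$, and $x_2<x_4$, and let
\[
I=\Q(x_3^2,x_4^2)=(x_1,x_2,x_3)^2+(x_2,x_4)^2.
\]
The critical monomials are as follows.
\[
\begin{array}{c|c|c}
L(m)&\text{generators}&\text{corners}\\ \hline
\emptyset&x_1^2,\ x_1x_2,\ x_2^2&x_1^2x_2,\ x_1x_2^2\\
\{x_2\}&x_2x_4,\ x_4^2&x_1x_2x_4,\ x_1^2x_4^2\\
\{x_1,x_2\}&x_1x_3,\ x_2x_3,\ x_3^2&x_2x_3x_4,\ x_1x_3x_4^2,\ x_3^2x_4^2
\end{array}
\]
Hence the total Betti numbers of $I$ are $8,15,11,3$, and $\reg I=3$.
\end{example}

\section{Minimal free resolutions}\label{s.resolution}

In this section, $I$ is $Q$-stable. The differential is built from three operators on symbols.

\begin{notation}
For each $m$, choose a graded decomposition $C_m=B_m\oplus H(m)\oplus N_m$, where $B_m$ is the space of boundaries and $B_m\oplus H(m)$ is the space of cycles. We identify $H(m)$ with $\bigoplus_jH_j(m)$. Let $\pi_m$ be the projection onto $H(m)$. Let $h_m$ be the inverse of $\kappa\colon N_m\to B_m$, extended by zero on $H(m)\oplus N_m$. For a given width, only finitely many complexes $C_m$ occur up to relabeling, so these choices can be made once for all ideals.

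Define $S$-linear operators on $S\otimes_kK$ by
\begin{align*}
\pi[m,\alpha,c]&=[m,\alpha,\pi_mc],\\
h[m,\alpha,c]&=(-1)^{|\alpha|}[m,\alpha,h_mc],\\
\tau[m,\alpha,c]&=\sum_{y\in\Top(m)}y\otimes\iota_y(f_\alpha\wedge c).
\end{align*}
Here $\iota_y(f_\alpha\wedge c)$ lies in $K_{m\alpha/y}$. To express it in symbols, substitute $f_x+e_{p(x)}$ for each $e_x$ with $x\notin\Top(m\alpha/y)$, using the parents for $m\alpha/y$. Lemma \ref{basis} gives
\begin{equation}\label{e.homotopy}
\kappa h+h\kappa=1-\pi,\qquad h^2=h\pi=\pi h=0.
\end{equation}
Finally, let $\prec$ be the pure lexicographic order with $x_n\succ\cdots\succ x_1$.
\end{notation}

\begin{theorem}\label{resolution}
Let $\FF\subseteq S\otimes_kK$ be the free module generated by the symbols $[m,\alpha,c]$ with $c\in H(m)$. Then $\FF$ is the minimal free resolution of $I$, with differential
\begin{equation}\label{e.differential}
\partial[m,\alpha,c]=\sum_{i=1}^{|\alpha|}(-1)^{i-1}\alpha_i\,[m,\alpha\sm\alpha_i,c]+\sum_{s\geq0}\pi(\tau h)^s\tau\,[m,\alpha,c].
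\end{equation}
The second sum is finite, and it involves only symbols $[m',\alpha',c']$ with $m'\prec m$. Thus $\FF$ has a filtration by subcomplexes with one quotient for each critical monomial $m$. This quotient is the Koszul complex of $S$ on $L(m)$, tensored with $H(m)$ placed in multidegree $m$.
\end{theorem}

We separate the proof into two lemmas. The first is Eagon's construction, for which we include a short argument. Put $\delta=\sum_xx\otimes\lambda_x$, acting on $S\otimes_kK$.

\begin{lemma}\label{transfer}
With the differential $\sum_{s\geq0}\pi(\delta h)^s\delta$, the module $\FF$ is a minimal free resolution of $I$.
\end{lemma}

\begin{proof}
Give $S\otimes_kK$ the differential $D=\delta-\kappa$. This is the Koszul complex of $S\otimes_kI$ on the elements $x\otimes1-1\otimes x$. They form a regular sequence with quotient $I$, so we have a resolution of $I$ by free $S$-modules.

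Let $N$ be the image of $h$. Modulo $\m$, the differential $D$ is $-\kappa$. So the graded Nakayama lemma shows that $D$ is injective on $N$ and that
\[
S\otimes_kK=\FF\oplus N\oplus DN.
\]
The subcomplex $N\oplus DN$ is exact. The quotient by it is therefore a free resolution of $I$, with underlying module $\FF$.

For any element $v$, equation \eqref{e.homotopy} gives
\[
v=\pi v+h\kappa v-Dhv+\delta hv\equiv\pi v+\delta hv\pmod{N\oplus DN}.
\]
Since $\delta h$ lowers the degree of the factor in $K$, we can iterate to obtain a finite sum $v\equiv\sum_s\pi(\delta h)^sv$. For $u\in\FF$, apply this to $v=Du=\delta u$ to obtain the stated differential. Its entries lie in $\m$ because those of $\delta$ do.
\end{proof}

\begin{lemma}\label{triangular}
The element $\tau[m,\alpha,c]$ involves only symbols $[m',\alpha',c']$ with $m'\prec m$.
\end{lemma}

\begin{proof}
Fix $y\in\Top(m)$, and put $b=m\alpha/y$. The set $\Top(b)$ contains $\Top(m)\sm y$, and each of its other elements is $\leq_Qy$. Write $\alpha=\gamma\sqcup\eta$, where $\gamma$ consists of the elements below $y$.

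A variable $x\in\eta$ has the same elements above it in $\Top(b)$ as in $\Top(m)$. Hence $f_x$ is the same for $b$ as for $m$, and $\iota_yf_x=0$. It follows that
\[
\iota_y(f_\alpha\wedge c)=\pm f_\eta\wedge\iota_y(f_\gamma\wedge c).
\]
The last factor involves only the $e_x$ with $x\in\gamma\cup(\Top(m)\sm y)$. When we rewrite it using the parents for $b$, we obtain only symbols $[m',\eta\cup\gamma',c']$ with $\gamma'\subseteq\gamma$. Comparing multidegrees gives
\[
m'=\frac my\prod_{x\in\gamma\sm\gamma'}x.
\]
Every element of $\gamma$ has smaller index than $y$, so $m'\prec m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{resolution}]
Write $\delta=\delta'+\tau$. If $x\notin\Top(m)$, then $\iota_x$ kills $C_m$ and every $f_{x'}$ with $x'\neq x$, and it sends $f_x$ to $1$. Hence $\delta'[m,\alpha,c]$ is the first sum in \eqref{e.differential}. This formula shows that $\delta'$ commutes with $\pi$ and anticommutes with $h$. By \eqref{e.homotopy},
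\[
\pi\delta'h=h\delta'h=h\delta'\pi=0.
\]
Now expand $\pi(\delta h)^s\delta\pi$. For $s\geq1$, every term containing $\delta'$ vanishes. For $s=0$, we obtain $\delta'\pi+\pi\tau\pi$. So the differential of Lemma \ref{transfer} is \eqref{e.differential}.

The operators $h$ and $\pi$ do not change the monomial $m$ of a symbol. Lemma \ref{triangular} therefore gives the claim about the second sum, and the symbols with first entry $\preceq m$ span a subcomplex. Only $\delta'$ survives in the successive quotients, and it is the Koszul differential.
\end{proof}

\begin{remark}
Suppose that $Q$ is a chain. Write $[u,\alpha]$ for $[u,\alpha,1]$, and read this as zero if $\alpha\not\subseteq L(u)$. If $y$ is the top variable of $u\in I$ and $\alpha\subseteq L(u)$, then $f_\alpha=e_\alpha-e_y\wedge\kappa e_\alpha$. The element $\kappa e_\alpha$ does not change when one vector is subtracted from all the $e_{\alpha_i}$. Therefore
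\[
\tau[u,\alpha]=-y\sum_i(-1)^{i-1}[u\alpha_i/y,\ \alpha\sm\alpha_i].
\]
If $u$ is not a minimal generator, then $h[u,\alpha]=e_y\wedge e_\alpha$. So $\tau h[u,\alpha]$ equals $y[u/y,\alpha]$ modulo the image of $h$, which is killed by both $h$ and $\pi$.

The second sum in \eqref{e.differential} thus removes top variables from $m\alpha_i$ until a minimal generator $\Beg(m\alpha_i)$ remains. Writing $\END(m\alpha_i)$ for the product of the removed variables, we find
\[
\partial[m,\alpha]=\sum_i(-1)^{i-1}\Big(\alpha_i[m,\alpha\sm\alpha_i]-\END(m\alpha_i)[\Beg(m\alpha_i),\alpha\sm\alpha_i]\Big).
\]
This is the Eliahou-Kervaire differential. At the other extreme, if $Q$ is an antichain, then $\tau=\delta$, and $\FF$ is the Wall complex of \cite{Ea,EMO}.
\end{remark}

\section{Regularity, products, and Cohen-Macaulayness}\label{s.regularity}

Each result in this section is a familiar property of Borel ideals when $w=1$. We begin with the fact that the regularity of a Borel ideal is the largest degree of a generator. We use the inequality $\reg(J\cap J')\leq\reg J+\reg J'$ for monomial ideals, proved by Kalai and Meshulam \cite{KM} in the squarefree case and by Herzog \cite{He} in general.

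\begin{theorem}\label{regularity}
Let $I$ be $Q$-stable. Write $I=I_1+\cdots+I_s$, where the $I_a$ are monomial ideals with regularities $r_1\geq\cdots\geq r_s$. Then
\[
\reg I\leq1+\sum_{a=1}^{\min(s,w)}(r_a-1).
\]
In particular, if $I$ is generated in degrees at most $d$, then $\reg I\leq w(d-1)+1$.
\end{theorem}

\begin{proof}
By Corollary \ref{regpd}, there are $m$ and $j\leq w-1$ with $\beta_{j,m}(I)\neq0$ and $\reg I=\deg m-j$. Put $I_A=\bigcap_{a\in A}I_a$. The Mayer-Vietoris complex
\[
\cdots\to\bigoplus_{|A|=2}I_A\to\bigoplus_{|A|=1}I_A\to I\to0
\]
is exact, since in each multidegree it is zero or the augmented chain complex of a simplex. Hence $\beta_{j-q,m}(I_A)\neq0$ for some $q\leq j$ and some $A$ with $q+1$ elements. Then
\[
\deg m-j+q\leq\reg I_A\leq\sum_{a\in A}r_a,
\]
which gives the bound because $|A|\leq w$. For the last statement, take the $I_a$ to be principal.
\end{proof}

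Principal $Q$-Borel ideals have linear resolutions \cite[Corollary 2.11]{FMS}. So for a $Q$-Borel ideal, we may also take the $r_a$ to be the degrees of its $Q$-Borel generators.

The \emph{linear part} $\lin\FF$ of a minimal free resolution is the complex obtained by replacing the entries of degree at least two by zero. The \emph{linearity defect} $\ld I$ is the largest $i$ with $H_i(\lin\FF)\neq0$. It is zero exactly for componentwise linear ideals; see \cite{HI}.

\begin{theorem}\label{defect}
If $I$ is $Q$-stable, then $\ld I\leq w-1$. For $i\geq w$, the linear part of the differential gives an injection
\[
\sum_xx\otimes\lambda_x\colon\Tor_i^S(I,k)\longrightarrow S_1\otimes_k\Tor_{i-1}^S(I,k).
\]
\end{theorem}

\begin{proof}
The filtration of Theorem \ref{resolution} is also a filtration of $\lin\FF$, with the same quotients. The quotient for $m$ has homology only in those degrees $j$ with $H_j(m)\neq0$. These are less than $w$ by Lemma \ref{small}, so $\ld I\leq w-1$.

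By Lemma \ref{transfer}, the linear part of $\partial$ is $\pi\delta$, which is the displayed map. A nonzero element of its kernel is a cycle of $\lin\FF$ outside $\m\FF$, and so it is not a boundary. This cannot happen for $i\geq w$.
\end{proof}

Stable ideals contained in $\m^2$ define Golod rings \cite{AH}, so the multiplication on their Koszul homology is trivial. This extends as follows.

\begin{corollary}\label{products}
Let $I\subseteq\m^2$ be $Q$-stable, and let $T=\Tor^S(S/I,k)$. Then $(T_{>0})^{w+1}=0$.
\end{corollary}

\begin{proof}
Each operator $1\otimes\iota_x$ is a derivation of $S/I\otimes_k\Lambda$ that anticommutes with the Koszul differential. It induces a derivation of $T$, which agrees up to sign with $\lambda_x$ under the isomorphisms $T_i\cong\Tor^S_{i-1}(I,k)$. By Theorem \ref{defect}, no nonzero element of $T_i$ with $i\geq w+1$ is killed by all of these derivations.

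The derivations lower internal degree by one. Since $I\subseteq\m^2$, they send $T_1$ to zero. Hence they preserve $T_{>0}$ and all its powers. A nonzero element of least homological degree in $(T_{>0})^{w+1}$ would thus be killed by all of them, although its degree is at least $w+1$.
\end{proof}

\begin{example}\label{sharp}
These three bounds are attained for every $Q$. Let $\{y_1,\dots,y_w\}$ be an antichain, let $d\geq2$, and put $I=\Q(y_1^d,\dots,y_w^d)$ and $m=(y_1\cdots y_w)^d$. By Lemma \ref{embed}, the Koszul homology of $S/I$ in multidegrees dividing $m$ is that of a complete intersection. So some product of $w$ classes is nonzero, and $\beta_{w-1,m}(I)=1$. This gives $\reg I=w(d-1)+1$. The differential of the corresponding basis element has no linear entry, so $\ld I=w-1$.
\end{example}

A ring $R$ satisfies $(S_w)$ if $\depth R_\p\geq\min(w,\dim R_\p)$ for all primes $\p$. The next theorem extends the fact that a Borel ideal without embedded primes is Cohen-Macaulay.

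\begin{theorem}\label{serre}
Let $I$ be $Q$-Borel. Then $S/I$ is Cohen-Macaulay if and only if it satisfies $(S_w)$.
\end{theorem}

\begin{proof}
Suppose that $R=S/I$ satisfies $(S_w)$ and is not Cohen-Macaulay. Then $R$ is equidimensional. For $w=1$, this holds because a Borel ideal has only one minimal prime. For $w\geq2$, it follows from $(S_2)$ by \cite{Ha}. The non-Cohen-Macaulay locus is therefore the support of the multigraded module $\bigoplus_{i>\codim I}\Ext^i_S(R,S)$.

Let $\p$ be a minimal prime of this locus; it is generated by variables. Set the variables outside $\p$ equal to $1$. The resulting ideal is Borel with respect to the induced poset, which has width at most $w$, and it generates $IS_\p$. After this replacement, we may assume that
\[
w\leq\depth R<\dim R
\]
and that $\Ext^q_S(R,S)$ has finite length, where $q=\pd R$.

Choose a basis element $[m,\alpha,c]$ in the last module of the minimal resolution. Every entry of its differential is a scalar times a nonconstant divisor of $m\alpha$. So $\Ext^q_S(R,S)$ maps onto $S/(\supp(m\alpha))$, and finite length forces $\supp(m\alpha)=Q$. Hence $L(m)=Q\sm\Top(m)$ has at least $n-w$ elements. Corollary \ref{regpd} gives $q\geq n-w+1$. Then $\depth R\leq w-1$, a contradiction.
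\end{proof}

\section{Posets of width at most five}\label{s.five}

The Eliahou-Kervaire resolution does not depend on the field, and it is cellular \cite{BW}. Betti numbers of monomial ideals in at most five variables do not depend on the field either \cite{BH}. We now determine all posets with these properties.

\begin{theorem}\label{five}
The following conditions on $Q$ are equivalent.
\begin{enumerate}
\item[(1):] The width of $Q$ is at most five.
\item[(2):] Every $Q$-Borel ideal has a CW complex that supports its minimal free resolution over every field.
\item[(3):] The Betti numbers of every $Q$-Borel ideal are independent of the field.
\end{enumerate}
\end{theorem}

We first identify the characteristics that matter in any width, and then prove a lemma on small complexes.

\begin{proposition}\label{torsion}
Let $\ell$ be a prime. Some $Q$-Borel ideal has different Betti numbers in characteristics $\ell$ and $0$ if and only if some simplicial complex on at most $w$ vertices has $\ell$-torsion in its integral homology.
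\end{proposition}

\begin{proof}
Necessity follows from Theorem \ref{betti}. Conversely, place such a complex $\Gamma$ on an antichain $W$, and let $I=\Q(W/\sigma:\sigma\in\Gamma)$. By Lemma \ref{embed}, we have $\Delta_W=\Gamma$. In passing from characteristic $0$ to characteristic $\ell$, no term in Theorem \ref{betti} decreases, and a term with $m=W$ increases.
\end{proof}

Consider two operations on a simplicial complex of dimension $d$. A \emph{collapse} removes a $d$-face together with a $(d-1)$-face of it, possibly empty, that lies in no other $d$-face. A \emph{deletion} removes a $d$-face that lies in a subcomplex homeomorphic to a $d$-sphere. We regard $\{\emptyset\}$ as the $(-1)$-sphere. Over any field, a collapse preserves reduced homology, and a deletion lowers its total dimension by one.

\begin{lemma}\label{reduce}
A simplicial complex on a set of five elements can be reduced to the void complex by collapses and deletions.
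\end{lemma}

\begin{proof}
It is enough to show that a nonvoid complex of dimension $d$ that admits no collapse contains a $d$-sphere. This is clear for $d=-1$. Otherwise, each $(d-1)$-face of a $d$-face lies in a second $d$-face. For $d=0$ there are then two vertices, for $d=1$ there is a cycle, and for $d=3$ all five tetrahedra occur. The case $d=4$ is impossible.

For $d=2$, let $G$ be the graph whose edges are the complements of the triangles. No three vertices span exactly one edge of $G$, so nonadjacency is an equivalence relation. Since $G$ has an edge, there are at least two classes. Let $A$ be one class and $B$ its complement. Every vertex of $A$ is adjacent to every vertex of $B$. The complements of these edges are the facets of the join of the boundaries of the simplices on $A$ and $B$, which is a $2$-sphere.
\end{proof}

We use the following theorem of Batzies and Welker \cite{BW}. Suppose that a finite regular CW complex, labeled by monomials, supports a free resolution of $I$. Take a matching of its cells that is acyclic, in the sense of discrete Morse theory, and pairs only cells with equal labels. Then the associated Morse complex, a CW complex with one cell for each unmatched cell, also supports a free resolution of $I$.

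\begin{proof}[Proof of Theorem \ref{five}]
Clearly (2) implies (3). Proposition \ref{torsion}, applied to the six-vertex projective plane, shows that (3) implies (1).

Assume (1). Let $I$ be $Q$-Borel, and let $v$ be the least common multiple of its minimal generators. For each divisor $b$ of $v$ and each $F\subseteq\supp(b)$ with $b/F\in I$, take the cube spanned by the exponent vectors of the monomials $b/F'$, for $F'\subseteq F$. Label this cube by $b$. The cubes form a complex $X$ in $\mathbb R^n$.

For a monomial $u\in I$, the cells whose labels divide $u$ form a union of boxes, all containing the exponent vector of $\gcd(u,v)$. This union is contractible. For $u\notin I$, there are no such cells. By the criterion of Bayer and Sturmfels \cite{BS}, $X$ supports a free resolution of $I$ over every field.

As in Lemma \ref{basis}, the cells with label $b$ correspond to the sets $F=\alpha\cup\sigma$, where $b=m\alpha$, $\alpha\subseteq L(m)$, and $\sigma\in\Delta_m$. Reduce each $\Delta_m$ by Lemma \ref{reduce}. Match $\alpha\cup\sigma$ with $\alpha\cup\sigma'$ whenever $\sigma$ and $\sigma'$ are removed in the same collapse.

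Passing from a cell to a face replaces $b$ by a divisor, and if $b$ is unchanged, it replaces $\alpha$ by a subset. So a directed cycle for the matching would have $b$ and $\alpha$ constant. It would then lie in a single $\Delta_m$, where the order of removal excludes it. Thus the matching is acyclic.

The unmatched cells come from deletions. Over any field, their number is
\[
\sum_{m\alpha\mid v}\dim_kH(m),
\]
where $\alpha\subseteq L(m)$. All multidegrees in the minimal resolution divide $v$. By Theorem \ref{betti}, this number is therefore the sum of the Betti numbers of $I$, and the resolution supported on the Morse complex is minimal.
\end{proof}

\section{Multigraded generic initial ideals}\label{s.gin}

We close with ideals that need not be monomial. Conca, Herzog, and Hibi \cite{CHH} proved in characteristic zero that if a homogeneous ideal and its generic initial ideal have the same $i$th Betti number, then all their later Betti numbers agree. See \cite{CV} for related results on componentwise linear initial ideals. This is the case $w=1$ of the following theorem, which holds over any field.

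\begin{theorem}\label{rigidity}
Let $J$ be a homogeneous ideal whose initial ideal $I$, for some term order, is $Q$-stable. If $\beta_i(J)=\beta_i(I)$ for some $i\geq w-1$, then $\beta_l(J)=\beta_l(I)$ for all $l\geq i$.
\end{theorem}

\begin{proof}
Choose positive integer weights for which $I$ is the initial ideal of $J$, and let $\widetilde J\subseteq S[t]$ be the corresponding homogenization. It is graded both by weight and by degree in $x_1,\dots,x_n$. Let $\GG$ be its minimal bigraded free resolution. Setting $t=0$ gives the minimal free resolution of $I$, and setting $t=1$ gives a graded free resolution of $J$; see \cite[\S3.3]{HH}.

Fix bihomogeneous bases, and let $V_l$ be the $k[t]$-span of the basis of $\GG_l$. Write the differential as $d_0+d_1+\cdots$, according to the degrees of the entries in $x_1,\dots,x_n$. The entries of $d_0$ are scalar multiples of powers of $t$, and $d_0$ computes $\Tor^S(J,k)$ when $t=1$. Hence $\beta_l(J)=\beta_l(I)$ if and only if $d_0$ vanishes on both $V_l$ and $V_{l+1}$.

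Suppose that $l\geq w$ and that $d_0$ vanishes on $V_l$. The identity $d_0d_1+d_1d_0=0$ shows that $d_1d_0$ vanishes on $V_{l+1}$. By Theorem \ref{defect}, the map $d_1\colon V_l\to S_1\otimes_kV_{l-1}$ of free $k[t]$-modules is injective modulo $t$, so it is injective. Therefore $d_0$ vanishes on $V_{l+1}$. Induction, starting from $l=i+1$, completes the proof.
\end{proof}

Now partition the variables into $r$ blocks, and give $S$ the corresponding standard $\mathbb Z^r$-grading. Fix a term order in which the variables of each block decrease as their indices increase. The generic initial ideal $\gin(J)$ of a $\mathbb Z^r$-graded ideal $J$ is its initial ideal after a generic change of coordinates in each block. In characteristic zero, $\gin(J)$ is closed under the Borel moves within each block \cite{ACD,BN}. That is, it is $Q$-Borel for a disjoint union of $r$ chains.

\begin{corollary}\label{multigraded}
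Suppose that $k$ has characteristic zero, and let $J$ be a $\mathbb Z^r$-graded ideal.
\begin{enumerate}
\item[(1):] Theorem \ref{resolution} gives the minimal free resolution of $\gin(J)$ in terms of simplicial complexes with at most $r$ vertices. For $r=2$, the Betti numbers are given by Corollary \ref{widthtwo}.
\item[(2):] If $\gin(J)$ is generated in total degrees at most $d$, then
\[
\reg J\leq\reg\gin(J)\leq r(d-1)+1.
\]
\item[(3):] If $\beta_i(J)=\beta_i(\gin(J))$ for some $i\geq r-1$, then equality holds for all larger $i$. In particular, $J$ and $\gin(J)$ have the same Betti numbers as soon as their Betti numbers $\beta_0,\dots,\beta_{r-1}$ agree.
\end{enumerate}
\end{corollary}

\begin{proof}
A disjoint union of $r$ chains has width $r$. Apply Theorems \ref{resolution}, \ref{regularity}, and \ref{rigidity}, together with the fact that graded Betti numbers do not decrease on passing to an initial ideal.
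\end{proof}

\begin{thebibliography}{CKSV}

\bibitem[ACD]{ACD} A. Aramova, K. Crona, and E. De Negri, Bigeneric initial ideals, diagonal subalgebras and bigraded Hilbert functions. \emph{J. Pure Appl. Algebra} {\bf 150} (2000), 215--235.

\bibitem[AH]{AH} A. Aramova and J. Herzog, Koszul cycles and Eliahou-Kervaire type resolutions. \emph{J. Algebra} {\bf 181} (1996), 347--370.

\bibitem[BN]{BN} E. Babson and I. Novik, Face numbers and nongeneric initial ideals. \emph{Electron. J. Combin.} {\bf 11} (2004/06), no. 2, Research Paper 25.

\bibitem[BW]{BW} E. Batzies and V. Welker, Discrete Morse theory for cellular resolutions. \emph{J. Reine Angew. Math.} {\bf 543} (2002), 147--168.

\bibitem[BS]{BS} D. Bayer and B. Sturmfels, Cellular resolutions of monomial modules. \emph{J. Reine Angew. Math.} {\bf 502} (1998), 123--140.

\bibitem[BK]{BK} A. Bj\"orner and G. Kalai, An extended Euler-Poincar\'e theorem. \emph{Acta Math.} {\bf 161} (1988), 279--303.

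\bibitem[BH]{BH} W. Bruns and J. Herzog, On multigraded resolutions. \emph{Math. Proc. Cambridge Philos. Soc.} {\bf 118} (1995), 245--257.

\bibitem[CKSV]{CKSV} E. Camps Moreno, C. Kohne, E. Sarmiento, and A. Van Tuyl, Powers of principal $Q$-Borel ideals. {\tt arXiv:2010.13889}.

\bibitem[CV]{CV} G. Caviglia and M. Varbaro, Componentwise regularity (I). {\tt arXiv:1308.2034}.

\bibitem[CHH]{CHH} A. Conca, J. Herzog, and T. Hibi, Rigid resolutions and big Betti numbers. \emph{Comment. Math. Helv.} {\bf 79} (2004), 826--839.

\bibitem[Ea]{Ea} J. A. Eagon, Partially split double complexes with an associated Wall complex and applications to ideals generated by monomials. \emph{J. Algebra} {\bf 135} (1990), 344--362.

\bibitem[EMO]{EMO} J. Eagon, E. Miller, and E. Ordog, Minimal resolutions of monomial ideals. {\tt arXiv:1906.08837}.

\bibitem[EK]{EK} S. Eliahou and M. Kervaire, Minimal resolutions of some monomial ideals. \emph{J. Algebra} {\bf 129} (1990), 1--25.

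\bibitem[FMS]{FMS} C. A. Francisco, J. Mermin, and J. Schweig, Generalizing the Borel property. {\tt arXiv:1110.6373}.

\bibitem[Ha]{Ha} R. Hartshorne, Complete intersections and connectedness. \emph{Amer. J. Math.} {\bf 84} (1962), 497--508.

\bibitem[He]{He} J. Herzog, A generalization of the Taylor complex construction. \emph{Comm. Algebra} {\bf 35} (2007), 1747--1756.

\bibitem[HH]{HH} J. Herzog and T. Hibi, \emph{Monomial Ideals.} GTM 260, Springer, London, 2011.

\bibitem[HI]{HI} J. Herzog and S. Iyengar, Koszul modules. \emph{J. Pure Appl. Algebra} {\bf 201} (2005), 154--188.

\bibitem[JN]{JN} M. Juhnke-Kubitzke and U. Nagel, Balanced squeezed complexes. {\tt arXiv:2007.01521}.

\bibitem[KM]{KM} G. Kalai and R. Meshulam, Intersections of Leray complexes and regularity of monomial ideals. \emph{J. Combin. Theory Ser. A} {\bf 113} (2006), 1586--1592.

\bibitem[MT]{MT} M. Marietti and D. Testa, A uniform approach to complexes arising from forests. \emph{Electron. J. Combin.} {\bf 15} (2008), Research Paper 101.

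\bibitem[MS]{MS} E. Miller and B. Sturmfels, \emph{Combinatorial Commutative Algebra.} GTM 227, Springer, New York, 2005.

\bibitem[Mu]{Mu} S. Murai, Betti numbers of strongly color-stable ideals and squarefree strongly color-stable ideals. \emph{J. Algebraic Combin.} {\bf 27} (2008), 383--398.

\bibitem[MR]{MR} S. Murai and C. Raicu, An equivariant Hochster's formula for $\mathfrak S_n$-invariant monomial ideals. \emph{J. Lond. Math. Soc.} (2) {\bf 105} (2022), 1974--2010.

\bibitem[N]{N} E. Nevo, \emph{Algebraic Shifting and $f$-Vector Theory}, Ph.D. Thesis, 2007. {\tt arXiv:0709.3265}.

\bibitem[T]{T} A. Tchernev, Dynamical systems on chain complexes and canonical minimal resolutions. Preprint, 2019.

\end{thebibliography}
\end{document}
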